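\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}

\title{Classification of vector bundles over Heegaard quantum lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajac, Rennie and Zieli\'nski proved that the natural line bundle over a three-dimensional Heegaard quantum lens space is not stably trivial and generates the torsion in $K_0$. We classify all vector bundles over these spaces up to isomorphism, and we treat all odd dimensions $2n-1$, all weights and all twists $\theta$. Bundles of rank $k\ge1$ are classified by $K_0$ if and only if $2kd\ge n$, where $d\in\{1,2,\dots,\infty\}$ is an explicit invariant of the twist and the weights. Below this bound, every stable class contains infinitely many bundles. For quantum spheres this answers two questions of Sheu. We also show that the monoid of bundles determines the weights, although the $K$-groups do not.
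\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Setting}
Fix $n\ge2$, $N\ge1$, a real antisymmetric $n\times n$ matrix $\theta$, and integers $w_1,\dots,w_n$ coprime to $N$. Let $\cT$ be the universal $C^*$-algebra generated by isometries $s_1,\dots,s_n$ with
\[
s_js_k=e^{2\pi i\theta_{jk}}s_ks_j,\qquad s_js_k^*=e^{-2\pi i\theta_{jk}}s_k^*s_j\qquad(j\ne k).
\]
Put $P_j=1-s_js_j^*$, and put $P_S=\prod_{j\in S}P_j$ for $S\subseteq[n]=\{1,\dots,n\}$. The Heegaard quantum sphere $\Sigma=C(S^{2n-1}_{H,\theta})$ of \cite{HNPSZ} is the quotient of $\cT$ by the relation $P_{[n]}=0$. Let $\zeta=e^{2\pi i/N}$, and let $G=\Z/N$ act by $\gamma(s_j)=\zeta^{w_j}s_j$. Set
\[
L_r=\{a\in\Sigma:\gamma(a)=\zeta^ra\}\quad(r\in\Z/N),\qquad A=L_0 .
\]
Then $A$ is the algebra of the \emph{Heegaard quantum lens space}, and the $L_r$ are its associated line bundles. Throughout, \emph{module} means finitely generated projective left module. We write $V(A)$ for the monoid of isomorphism classes of modules.

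Making all $s_j$ unitary gives a surjection $\pi:A\to Q$. Here $Q$ is the noncommutative $n$-torus defined by $\theta$ on the lattice $\Lambda=\{a\in\Z^n:w\cdot a\equiv0\bmod N\}$. The \emph{rank} of $\xi\in K_0(A)$ is $\tau(\pi_*\xi)$, where $\tau$ is the canonical tracial state of $Q$. The \emph{degree} of $Q$ is
\[
d=[\Lambda:\Lambda_0]^{1/2},\qquad \Lambda_0=\{a\in\Lambda: a^{\mathsf T}\theta b\in\Z\text{ for all }b\in\Lambda\}.
\]
Thus $d=1$ if $\theta=0$, and $d=\infty$ exactly when some $\theta_{jk}$ is irrational.

\subsection*{Previous results}
For $n=2$, $w=(1,1)$ and irrational $\theta_{12}$, the algebra $A$ is the algebra $C(L^N_{pq\theta})$ of Hajac, Rennie and Zieli\'nski, by \cite[Theorem~2.8]{BHMS}. They proved in \cite{HRZ} that $K_0(A)=\Z\oplus\Z/N$ and $K_1(A)=\Z$. Their main theorem says that, for $N\ge2$, the module $L_1$ is not stably free and $[L_1]-[A]$ generates the torsion.

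In higher dimensions, the results we know of concern spheres ($N=1$) and projective spaces. Hajac, Nest, Pask, Sims and Zieli\'nski \cite{HNPSZ} proved that $K_0(\Sigma)=K_1(\Sigma)=\Z$. Bhatt and Saurabh \cite{BS} proved $K$-stability of $\cT$ and its quotients for nondegenerate $\theta$. For $\theta=0$, Sheu \cite{Sh} proved that $\Sigma$-modules of rank greater than $\lfloor (n-1)/2\rfloor+3$ are free, and he classified a family of ``standard'' modules. He asked whether cancellation holds in low rank, and whether twisting brings in new phenomena. The quantum lens spaces of graph type, studied for example in \cite{ABL,JKR}, are a different family of algebras.

\subsection*{New results}
The first theorem extends the main theorem of \cite{HRZ} to all $n$, $w$ and $\theta$.

\begin{main}\label{A}
We have $K_1(A)\cong\Z$ and
\[
K_0(A)\cong\Z[x]/\big(x^N-1,(1-x)^n\big),\qquad [L_r]\mapsto x^r .
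\]
The rank is evaluation at $x=1$. The torsion subgroup has order $N^{n-1}$ and is generated by the classes $[L_r]-[A]$ with $1\le r<n$. The class $[L_1]-[A]$ has order
\[
\mu=N\prod_{\ell\mid N,\ \ell\text{ prime}}\ell^{\lfloor (n-2)/(\ell-1)\rfloor}.
\]
\end{main}

These are the values for classical lens spaces; see \cite{KS} for the order. Our main results concern isomorphism rather than stable isomorphism, and there the answers are not the classical ones.

\begin{main}\label{B}
Let $\xi\in K_0(A)$ have rank $k\ge1$.
\begin{enumerate}
\item If $2kd\ge n$, then exactly one module, up to isomorphism, has class $\xi$.
\item If $2kd<n$, then infinitely many non-isomorphic modules have class $\xi$.
\item If $d=1$, then the isomorphism classes of modules of class $\xi$ are in bijection with the homotopy set $[\T^n,U/U(k)]$. For $k=1$ they are parametrised by $\Z^{2^{n-1}-n}$.
\end{enumerate}
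\end{main}

So if a single entry of $\theta$ is irrational, there are exactly $N^{n-1}$ modules of each positive rank.

The case $N=1$ answers both of Sheu's questions for spheres. For $\theta=0$, all modules of rank $k\ge1$ are free if and only if $2k\ge n$. (The ``if'' part can also be deduced from the connected stable rank bound in \cite[Proposition~2]{Sh}.) For instance, $C(S^5_{H,0})$ has infinitely many stably free modules of rank one. One irrational entry of $\theta$ makes all modules of positive rank free.

There are also modules of rank zero. Let $\cF$ be the poset of proper subsets of $[n]$, including $\emptyset$. For an up-set (upward closed subset) $\cU\subseteq\cF$, let $I_\cU$ be the closed ideal of $A$ generated by $\{P_S:S\in\cU\}$. Each minimal element $S$ of $\cU$ gives a trace $\tau_S:K_0(I_\cU)\to\mathbb R$, defined in Section~\ref{sec:ideals}.

\begin{main}\label{C}
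Every projection over $A$ generates exactly one of the ideals $I_\cU$. Suppose that every $3\times3$ principal submatrix of $\theta$ has an irrational entry. Then taking the class of a projection in $K_0$ of the ideal it generates gives a bijection
\[
V(A)\ \cong\ \bigsqcup_{\cU}\ \{\xi\in K_0(I_\cU):\tau_S(\xi)>0\text{ for all }S\in\min\cU\}.
\]
\end{main}

Theorem~\ref{general} gives the classification for arbitrary $\theta$, in terms of the $K$-theory of the $I_\cU$ and modules over noncommutative tori. The hypothesis of Theorem~\ref{C} is empty when $n=2$. For the spaces of \cite{HRZ} we therefore obtain a complete list.

\begin{corollary}\label{cor}
\textup{(a)} Let $n=2$, with $\theta$, $N$ and $w$ arbitrary. Every module is isomorphic to exactly one of
\[
L_r\oplus A^{k-1}\quad(k\ge1,\ r\in\Z/N),\qquad (AP_1)^{a}\oplus(AP_2)^{b}\quad(a,b\ge0).
\]
Moreover, $L_r\oplus L_{r'}\cong L_{r+r'}\oplus A$ and $L_r\oplus AP_j\cong L_{r-w_j}$.

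\textup{(b)} For all $n$, $\theta$, $N$ and $w$, the module $L_1^{\oplus m}$ is free if and only if it is stably free, if and only if $\mu\mid m$.
\end{corollary}

Finally, the modules detect the weights.

\begin{main}\label{D}
Let $A'$ be defined by $(n',N',\theta',w')$. Suppose that $V(A)\cong V(A')$ as monoids, as happens when $A$ and $A'$ are Morita equivalent. Then $n=n'$, $N=N'$, and $w'_{\sigma(j)}\equiv cw_j \pmod N$ for all $j$, for some permutation $\sigma$ and some $c\in(\Z/N)^\times$. Conversely, if $\theta=\theta'=0$, these conditions imply $A\cong A'$.
\end{main}

For example, the weights $(1,1)$ and $(1,-1)$ give Morita inequivalent algebras when $N\ge3$, although the classical lens spaces are homeomorphic.

The key step is Proposition~\ref{large}. It says that every projection is large, in a precise sense, relative to the part of its ideal that lies below the top layer. Proposition~\ref{abstract} then reduces the classification to that top layer, which is Morita equivalent to a direct sum of noncommutative tori.

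\subsection*{Conventions}
Ideals are closed. A matrix \emph{over} an algebra is a finite rectangular matrix with entries in it. We identify a module $A^kp$ with the projection $p$, so that isomorphism is Murray--von Neumann equivalence $\sim$. We use two standard facts. First, a projection in the ideal generated by projections $f_j$ is a finite sum of terms $b^*f_jb$. Second, if $D$ has an approximate unit of projections, then $K_0(D)$ is the Grothendieck group of $V(D)$ \cite[\S5.5]{Bl}.

\section{Ideals and corners}\label{sec:ideals}

Write $s^a=s_1^{a_1}\cdots s_n^{a_n}$ for $a\in\N^n$, where $0\in\N$. The monomials $s^as^{b*}$ span a dense subspace of $\cT$. The projection $P_j$ commutes with $s_k$ for $k\ne j$, and $P_js_j=0$. Let $I_S\subseteq A$ and $\tilde I_S\subseteq\Sigma$ be the ideals generated by $P_S$. Thus $I_\emptyset=A$, $I_{[n]}=0$ and $I_\cU=\sum_{S\in\cU}I_S$. The relations give
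\begin{equation}\label{span}
\tilde I_S=\overline{\operatorname{span}}\{s^aP_Ss^{b*}\},\qquad P_Ss^as^{b*}P_T\in\{0,\ s^aP_{S\cup T}s^{b*}\}.
\end{equation}
Since $w_k$ is invertible modulo $N$, each $L_r$ contains a power $t$ of any prescribed $s_k$. For $a\in L_r$ we have $a=(at^*)t$. Hence
\begin{equation}\label{line}
L_r=At\cong Att^* .
\end{equation}

\begin{lemma}\label{corner}
Let $S,T\in\cF$.
\begin{enumerate}
\item The map $s_k\mapsto P_Ss_k$ identifies the lens space algebra on the indices $[n]\setminus S$ with $A_S:=P_SAP_S$. If only one index remains, this algebra is $C(\T)$.
\item $I_S=\tilde I_S\cap A$ and $I_S\cap I_T=I_{S\cup T}$.
\item Each $I_\cU$ has an approximate unit of projections.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma'$ be the sphere algebra on the indices $[n]\setminus S$. The formula defines an equivariant homomorphism $\Sigma'\to P_S\Sigma P_S$. It is onto, because $P_Ss^as^{b*}P_S=0$ unless $a$ and $b$ vanish on $S$. Represent $\Sigma'$ faithfully and unitally on $\mathcal H$. Then $\Sigma$ acts on $\ell^2(\N^S)\otimes\mathcal H$ by
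\[
s_j(\delta_a\otimes h)=
\begin{cases}
e^{\pi i(\theta a)_j}\,\delta_{a+\mathbf e_j}\otimes h,& j\in S,\\
e^{2\pi i(\theta a)_j}\,\delta_a\otimes s_jh,& j\notin S.
\end{cases}
\]
The range of $P_S$ is $\delta_0\otimes\mathcal H$, and on it we recover the given representation of $\Sigma'$. So the homomorphism is injective. Now take fixed points. The same formula with $S=[n]$ and $\mathcal H=\C$ shows that $P_{[n]}\ne0$ in $\cT$.

(2) By averaging, $\tilde I_S\cap A$ is the closed span of the $s^aP_Ss^{b*}$ with $w\cdot a\equiv w\cdot b$. Choose $k\notin S$ and a power $t\in L_{w\cdot a}$ of $s_k$. Then $s^aP_Ss^{b*}=(s^at^*)P_S(ts^{b*})\in I_S$. This proves the first equality. The second follows, since $\tilde I_S\cap\tilde I_T=\tilde I_S\tilde I_T=\tilde I_{S\cup T}$ by \eqref{span}.

(3) The projections $e_{S,m}=\prod_{j\in S}(1-s_j^ms_j^{*m})$ commute, and $e_{S,m}\in\tilde I_S\cap A=I_S$. We have $e_{S,m}s^aP_S=s^aP_S$ for large $m$. So the projections $\bigvee_{S\in\cU}e_{S,m}$ form an approximate unit of $I_\cU$.
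\end{proof}

For $S\in\cF$ put
\[
Z_S=\sum_{j\notin S}I_{\{j\}},\qquad E_S=(I_S+Z_S)/Z_S,\qquad Q_S=P_SE_SP_S .
\]
The ideal lattice of a $C^*$-algebra is distributive, so $I_S\cap Z_S=\sum_{j\notin S}I_{S\cup\{j\}}$. Thus $Q_S$ is the quotient of $A_S$ by the ideal generated by the $P_SP_j$ with $j\notin S$. By Lemma~\ref{corner}, it is the noncommutative $(n-|S|)$-torus defined by $\theta$ on $\Lambda\cap\Z^{[n]\setminus S}$. In particular $Q_\emptyset=Q$.

Since $Q_S$ is a full corner of $E_S$, we identify their monoids $V$ and their $K$-groups. Every nonzero projection over $Q_S$ is full. Indeed, the dual torus action moves it to homotopic projections, so the ideal it generates is invariant. Averaging a nonzero positive element of that ideal gives a nonzero scalar.

Define the \emph{support} of a projection $p$ over $A$ by
\[
\supp p=\{S\in\cF: p\text{ has nonzero image over }A/Z_S\}.
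\]
It is an up-set. Note that $I_T\subseteq Z_S$ if $T\not\subseteq S$, whereas $P_T\notin Z_S$ if $T\subseteq S$. Hence $\supp P_T={\uparrow}T:=\{S\in\cF:S\supseteq T\}$, and every up-set is a support. Write $\cU'=\cU\setminus\min\cU$.

\begin{lemma}\label{layers}
For every nonempty up-set $\cU$, the quotient maps $A\to A/Z_S$ give an exact sequence
\begin{equation}\label{ext}
0\longrightarrow I_{\cU'}\longrightarrow I_\cU\xrightarrow{\ \pi_\cU\ }\bigoplus_{S\in\min\cU}E_S\longrightarrow0 .
\end{equation}
A projection $p$ has support $\cU$ if and only if it is over $I_\cU$ and $\pi_\cU(p)$ is full.
\end{lemma}

\begin{proof}
If $S\in\min\cU$, then $Z_S$ contains $I_T$ for every other $T\in\cU$. So $\pi_\cU$ is onto and kills $I_{\cU'}$. Its kernel is $I_{\cU'}+\sum_{S\in\min\cU}(I_S\cap Z_S)=I_{\cU'}$.

Next we claim that $I_\cU=\bigcap_{S\in\cF\setminus\cU}Z_S$. The inclusion $\subseteq$ is clear. By distributivity, the right side is a sum of ideals $I_T$, where $T$ contains a point outside $S$ for each $S\in\cF\setminus\cU$. Such a $T$ is not in $\cF\setminus\cU$, so $T\in\cU$ or $T=[n]$. This proves the claim.

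Thus $p$ is over $I_\cU$ if and only if $\supp p\subseteq\cU$. In that case $\supp p=\cU$ if and only if all components of $\pi_\cU(p)$ are nonzero, that is, full.
\end{proof}

The trace $\tau_S$ in Theorem~\ref{C} is the map $K_0(I_\cU)\to K_0(E_S)=K_0(Q_S)$ followed by the canonical trace of $Q_S$.

\section{$K$-theory: proof of Theorem~\ref{A}}

We use the following case of \cite[Theorems~3.4 and~4.4]{Pi}. Let $\alpha$ be an automorphism of a separable unital $C^*$-algebra $D$. Form the universal $C^*$-algebra generated by a unital copy of $D$ and an isometry $s$ with $sa=\alpha(a)s$ for all $a\in D$. Then the inclusion of $D$ induces isomorphisms in $K$-theory.

The crossed product $\cT\rtimes G$ is universal for the $s_j$ and a unitary $v$ with $v^N=1$ and $vs_jv^*=\zeta^{w_j}s_j$. It is obtained from $C^*(v)=\C^N$ by $n$ steps of the above kind. At each step, $\alpha$ multiplies the earlier generators by scalars. Let $\eps_r$ be the spectral projection of $v$ for $\zeta^{-r}$. Then
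\[
K_1(\cT\rtimes G)=0,\qquad K_0(\cT\rtimes G)\cong R:=\Z[x]/(x^N-1),\quad [\eps_r]\mapsto x^r .
\]
We have $s_j\eps_{r+w_j}=\eps_rs_j$. So $s_js_j^*P_S\eps_r\sim P_S\eps_{r+w_j}$ for $j\notin S$. By induction on $|S|$,
\begin{equation}\label{euler}
[P_S\eps_r]=x^r\prod_{j\in S}(1-x^{w_j}).
\end{equation}

The kernel of $\cT\rtimes G\to\Sigma\rtimes G$ is generated by $P=P_{[n]}$. It has the full corner $P(\cT\rtimes G)P=\bigoplus_r\C P\eps_r\cong\C^N$. So its $K_1$-group vanishes, and its $K_0$-group is $R$ via $[P\eps_r]\mapsto x^r$.

For an isometry $t\in L_r$ we have $\eps_r\sim t\eps_rt^*=tt^*\eps_0$. Hence $A\cong\eps_0(\Sigma\rtimes G)\eps_0$ is a full corner of $\Sigma\rtimes G$. By \eqref{line}, $[L_r]$ corresponds to $[\eps_r]$. The six-term sequence becomes
\[
0\longrightarrow K_1(A)\xrightarrow{\ \partial\ }R\xrightarrow{\ \prod_j(1-x^{w_j})\ }R\longrightarrow K_0(A)\longrightarrow0 .
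\]
Each $1-x^{w_j}$ generates the ideal $\mathfrak a=(1-x)R$. So $K_0(A)=R/\mathfrak a^n$. Since $\pi(tt^*)=1$,
\begin{equation}\label{pi0}
\pi_*\xi=\xi(1)\,[1_Q]\qquad(\xi\in K_0(A)).
\end{equation}

Evaluation at the $N$-th roots of unity shows that the kernel of the middle map is $\Z\nu$, where $\nu=1+x+\dots+x^{N-1}$. So $K_1(A)\cong\Z$. To find a generator, let $S=\{1,\dots,n-1\}$ and $u=s_n^NP_S+1-P_S$. This is a unitary in $A$. The same formula defines an isometry in $\cT$ with defect projection $\sum_{i=0}^{N-1}s_n^iPs_n^{*i}$. Hence $\partial[u]=-\sum_ix^{iw_n}=-\nu$, and $[u]$ generates $K_1(A)$. Since $S\ne\emptyset$, we have $\pi(u)=1$. Therefore
\begin{equation}\label{pi1}
\pi_*K_1(A)=0 .
\end{equation}

It remains to do the arithmetic. Put $z=x-1$ and $f=((1+z)^N-1)/z$. Multiplication by $z$ gives $\Z[z]/(f,z^{n-1})\cong\mathfrak a/\mathfrak a^n$. Multiplication by $f$ on $\Z[z]/(z^{n-1})$ is triangular with determinant $N^{n-1}$. So $\mathfrak a/\mathfrak a^n$ has order $N^{n-1}$ and is the torsion subgroup. It is spanned by $z,\dots,z^{n-1}$, hence by the $x^r-1$ with $1\le r<n$.

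The order of $[L_1]-[A]$ is the least $m\ge1$ such that $m/f\in\mathbb Q[[z]]$ has integer coefficients in degrees at most $n-2$. Write
\[
\frac fN=1+\sum_{i\ge1}c_iz^i,\qquad c_i=\frac1N\binom N{i+1}=\frac1{i+1}\binom{N-1}{i},\qquad \frac Nf=\sum_{i\ge0}b_iz^i .
\]
Then $b_i=\sum(-1)^hc_{i_1}\cdots c_{i_h}$, summed over the compositions $i=i_1+\dots+i_h$. For a prime $\ell\nmid N$, all $b_i/N$ are $\ell$-integral. For $\ell\mid N$, the $\ell$-adic valuation satisfies
\[
v_\ell(c_i)\ge-v_\ell(i+1)\ge-i/(\ell-1).
\]
The second inequality is strict unless $i=\ell-1$. In that case $v_\ell(c_i)=-1$, since $\binom{N-1}{\ell-1}$ is prime to $\ell$. Hence $v_\ell(b_i)\ge-\lfloor i/(\ell-1)\rfloor$. Equality holds when $\ell-1$ divides $i$, because exactly one term then has the minimal valuation. So the order is $\mu$. \qed

\section{Lifting and cancellation relative to an ideal}

In this section $D$ is a $C^*$-algebra and $J$ is an ideal. We assume that both have approximate units of projections. Let $\iota:J\to D$ be the inclusion and $\pi:D\to\bar D=D/J$ the quotient map.

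Call a projection $p$ over $D$ \emph{$J$-large} if, for every projection $e$ over $J$, there is a sequence of matrices $y_m$ over $J$ such that
\[
py_m=y_m,\qquad y_m^*y_m=e,\qquad ay_m\to0\ \text{ for all matrices $a$ over $J$ of suitable size}.
\]
This condition is modelled on the stability criterion of Hjelmborg and R\o rdam \cite{HR}. For a projection $\bar p\in M_k(\bar D)$, let $H(\bar p)\subseteq K_1(\bar D)$ be the subgroup of classes of unitaries of $\bar pM_k(\bar D)\bar p$. It depends only on the equivalence class of $\bar p$.

\begin{proposition}\label{abstract}
Suppose that every projection $p$ over $D$ with $\pi(p)$ full is $J$-large. Let $\bar p$ be a full projection over $\bar D$, and let $\xi\in K_0(D)$ satisfy $\pi_*\xi=[\bar p]$. Then there is a projection $p$ over $D$ with $\pi(p)\sim\bar p$ and $[p]=\xi$. The group
\[
K_1(\bar D)\big/\big(\pi_*K_1(D)+H(\bar p)\big)
\]
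acts freely and transitively on the equivalence classes of such projections.
\end{proposition}

We need two lemmas. The second adapts Bass's cancellation argument \cite{Ba}.

\begin{lemma}\label{lift}
Let $p,q$ be projections over $D$. Let $v$ be a matrix over $\bar D$ with $v^*v=\pi(p)$ and $vv^*\le\pi(q)$. Then there are a projection $e$ over $J$ and a matrix $Y$ over $D$ with
\[
Y^*Y=p,\qquad YY^*\le q\oplus e,\qquad \pi(Y)=\begin{pmatrix}v\\0\end{pmatrix}.
\]
If $vv^*=\pi(q)$, then $f=(q\oplus e)-YY^*$ is over $J$, and $W=(Y\ \ f)$ is an equivalence from $p\oplus f$ to $q\oplus e$ with $\pi(W)=v\oplus0$.
\end{lemma}

\begin{proof}
Lift $v$ to a contraction $a=qap$. Then $h=(p-a^*a)^{1/2}$ is over $J$. Choose a projection $e$ over $J$ with $\|h(1-e)h\|<1$, and put $X=\binom{a}{eh}$. Then $X^*X=p-h(1-e)h$ is invertible in the corner of $p$. Take $Y=X(X^*X)^{-1/2}$. The last sentence is immediate.
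\end{proof}

\begin{lemma}\label{cancel}
Let $p,q$ be projections over $D$, with $q$ being $J$-large. If $p\oplus e\sim q\oplus e$ for a projection $e$ over $J$, then $p\sim q$.
\end{lemma}

\begin{proof}
Let $W^*W=p\oplus e$ and $WW^*=q\oplus e$, and let $\binom ab$ be the second block column of $W$. Then $a=qae$ and $b=ebe$ are over $J$, and $a^*a+b^*b=e$. Take a sequence $y_m$ for $q$ and $e$. Since $a^*y_m\to0$,
\[
(a+y_mb)^*(a+y_mb)=e+a^*y_mb+b^*y_m^*a\longrightarrow e .
\]
So for some $y=y_m$, the matrix $c=a+yb$ has a left inverse $l=elq$, with $lc=e$. Put
\[
X=\begin{pmatrix}q&-c\\0&e\end{pmatrix}
\begin{pmatrix}q&0\\(e-b)l&e\end{pmatrix}
\begin{pmatrix}q&y\\0&e\end{pmatrix}W .
\]
This is an invertible morphism from $p\oplus e$ to $q\oplus e$, and its second column is $\binom0e$. Its inverse therefore has the same second column. So the upper left entries of $X$ and $X^{-1}$ are mutually inverse. Thus $p$ and $q$ are algebraically equivalent, and hence $p\sim q$.
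\end{proof}

\begin{proof}[Proof of Proposition~\ref{abstract}]
Let $\cP$ be the set of equivalence classes of projections $p$ with $\pi(p)$ full.

\emph{An action of $K_0(J)$.} For a projection $e$ over $J$, the map $p\mapsto p\oplus e$ on $\cP$ is injective by Lemma~\ref{cancel}. It is surjective, because $p\sim(p-y_1y_1^*)\oplus e$ and $\pi(p-y_1y_1^*)=\pi(p)$. So the action of $V(J)$ on $\cP$ extends to its Grothendieck group $K_0(J)$. An element $\eta\in K_0(J)$ changes the class in $K_0(D)$ by $\iota_*\eta$. By Lemma~\ref{lift}, $p$ and $q$ lie in the same orbit if and only if $\pi(p)\sim\pi(q)$.

\emph{Stabilisers.} Let $\partial:K_1(\bar D)\to K_0(J)$ be the index map. We claim that the stabiliser of $p\in M_k(D)$ is $\partial H(\pi(p))$. The element $[e]-[f]$ fixes $p$ if and only if there is a matrix $W$ with $W^*W=p\oplus f$ and $WW^*=p\oplus e$. After padding with zeros, $e$ and $f$ have the same size. Then $\pi(W)=u\oplus0$ for a unitary $u$ in the corner of $\pi(p)$. The partial isometry $W+((1_k-p)\oplus0)$ lifts $(u+1_k-\pi(p))\oplus0$. The index formula \cite[Proposition~9.2.2]{RLL} gives
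\[
\partial[u]=[1-f]-[1-e]=[e]-[f].
\]
By Lemma~\ref{lift}, every unitary $u$ in the corner arises from some $W$, $e$ and $f$. This proves the claim.

\emph{Existence.} Write $\xi=[q_1]-[q_2]$. Every projection over $\bar D$ is subequivalent to the image of a projection over $D$, by the approximate unit. So, after adding one projection to both $q_1$ and $q_2$, we may assume $\bar p\oplus\pi(q_2)\sim\pi(q_1)$. Choose $v$ with $v^*v=\pi(q_2)$, $vv^*\le\pi(q_1)$ and $\pi(q_1)-vv^*\sim\bar p$. Lemma~\ref{lift} gives $e$ and $Y$. The projection $p'=(q_1\oplus e)-YY^*$ satisfies $\pi(p')\sim\bar p$ and $[p']=\xi+\iota_*[e]$. Acting on $p'$ by $-[e]$ gives the required $p$.

The classes in the statement now form a single orbit of $\ker\iota_*=\partial K_1(\bar D)$, with stabiliser $\partial H(\bar p)$. Since $\ker\partial=\pi_*K_1(D)$, the result follows.
\end{proof}

\section{Every projection is large}

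\begin{proposition}\label{large}
A projection $p$ over $A$ with support $\cU\ne\emptyset$ is $I_{\cU'}$-large.
\end{proposition}

\begin{proof}
Put $J=I_{\cU'}$. Call a positive matrix $c$ over $J$ \emph{admissible} if there are matrices $y_m=py_m$ over $J$ such that $y_m^*y_m\to c$ and $ay_m\to0$ for all $a$ over $J$.

\emph{Step 1: reduction to the projections $P_T$.} If $c$ is admissible, then so is $b^*cb$ for every matrix $b$ over $A$; use $y_mb$. Suppose that $c$ and $c'$ are admissible and of the same size, with sequences $y_m$ and $y'_m$. Since $y_m^*$ is over $J$, we can choose $k(m)\ge m$ with $\|y_m^*y'_{k(m)}\|<1/m$. The sequence $y_m+y'_{k(m)}$ shows that $c+c'$ is admissible.

Every projection $e$ over $J$ is a finite sum of terms $b^*P_Tb$ with $T\in\cU'$. If $e$ is admissible, we can replace $y_m$ by $y_me(ey_m^*y_me)^{-1/2}$ for large $m$, and so arrange $y_m^*y_m=e$. It therefore suffices to show that $P_T$ is admissible for each $T\in\cU'$.

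\emph{Step 2: a shift.} Fix such a $T$, and choose $S\in\min\cU$ with $S\subset T$. Then $J\subseteq Z_S$. The element
\[
t=P_S\prod_{j\notin S}s_j^N
\]
is an isometry of the corner $A_S$. It has the following two properties.
\begin{enumerate}
\item[(a)] $at^m\to0$ for every $a\in Z_S$.
\item[(b)] For every $c\in A_S$, the set $\{t^{*m}ct^m:m\ge1\}$ is relatively compact in norm.
\end{enumerate}
Property (a) follows from \eqref{span}, because $P_js^{b*}t^m=0$ when $j\notin S$ and $Nm>b_j$.

For (b), the maps $c\mapsto t^{*m}ct^m$ are linear contractions. So it suffices to treat $c=P_Ss^as^{b*}$, with $a$ and $b$ vanishing on $S$. Up to a scalar of modulus one,
\[
t^{*m}ct^m=P_S\prod_{j\notin S}s_j^{*Nm}s_j^{a_j}s_j^{*b_j}s_j^{Nm}.
\]
For large $m$, the $j$-th factor is $s_j^{a_j-b_j}$ if $a_j\ge b_j$, and $s_j^{*(b_j-a_j)}$ otherwise. So the sequence eventually lies on a circle. This proves (b).

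\emph{Step 3: conclusion.} By Lemma~\ref{layers}, the image of $p$ over $E_S$ is full. Hence there are columns $g_1,\dots,g_l$ over $A$ with
\[
g_i=pg_iP_S,\qquad \sum_ig_i^*g_i-P_S\in Z_S .
\]
By (b), we can restrict $m$ to a subsequence along which $t^{*m}g_i^*g_it^m\to c_i$ for every $i$. By (a), $\sum_ic_i=P_S$.

Fix $i$ and put $y_m=g_it^mP_T$. These columns are over $J$. They satisfy $py_m=y_m$ and $y_m^*y_m\to P_Tc_iP_T$. If $a$ is over $J$, then $ag_i$ is over $Z_S$, so $ay_m\to0$ by (a). Thus each $P_Tc_iP_T$ is admissible. So is their sum, which is $P_T$.
\end{proof}

\begin{theorem}\label{general}
Let $\theta$ be arbitrary, and let $\cU$ be a nonempty up-set. Every projection with support $\cU$ generates the ideal $I_\cU$. It determines
\begin{enumerate}
\item a nonzero class $\bar p_S\in V(Q_S)$ for each $S\in\min\cU$, and
\item a class $\xi\in K_0(I_\cU)$ whose image in each $K_0(Q_S)$ is $[\bar p_S]$.
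\end{enumerate}
All such data occur. The isomorphism classes of modules with support $\cU$ and given data carry a free transitive action of
\[
\operatorname{coker}\Big(K_1(I_\cU)\longrightarrow\bigoplus_{S\in\min\cU}K_1(Q_S)/H(\bar p_S)\Big).
\]
\end{theorem}

\begin{proof}
The ideal generated by the projection contains $I_{\cU'}$, by Proposition~\ref{large}. It maps onto $I_\cU/I_{\cU'}$, by Lemma~\ref{layers}. So it equals $I_\cU$. The same two results show that Proposition~\ref{abstract} applies to the extension \eqref{ext}. This gives the remaining claims, since projections over an ideal are equivalent over it if and only if they are equivalent over $A$.
\end{proof}

\section{Noncommutative tori}

We use two theorems of Rieffel \cite[Theorems~6.1 and~7.1]{R88}. They apply to any noncommutative torus whose defining matrix has at least one irrational entry. The first says that every $K_0$-class of strictly positive trace is the class of a module. The second says that this module is unique up to isomorphism. The idea of adding a circle in the next proof also comes from \cite{R88}.

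\begin{lemma}\label{tori}
Let $B$ be a noncommutative $m$-torus of degree $d$, with canonical trace $\tau$.
\begin{enumerate}
\item Let $\eta\in K_0(B)$ have $\tau(\eta)>0$. Suppose that $2d\,\tau(\eta)\ge m$; this is automatic if $d=\infty$ or $m\le2$. Then $\eta$ is the class of a projection $p$, which is unique up to equivalence, and $H(p)=K_1(B)$.
\item If $p\ne0$ and $2d\,\tau(p)<m$, then $K_1(B)/H(p)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Every module over $C(\T,B)$ is obtained by clutching a projection $p$ over $B$ with a unitary $u$ of its corner. Its class in $K_0(C(\T,B))=K_0(B)\oplus K_1(B)$ is $([p],[u])$. Thus $\kappa\in H(p)$ if and only if $([p],\kappa)$ is the class of a module whose fibre at $1\in\T$ is equivalent to $p$.

Let $d=\infty$. Rieffel's theorems give existence and uniqueness of $p$. They also apply to the noncommutative torus $C(\T,B)$, where $(\eta,\kappa)$ has trace $\tau(\eta)>0$. So $(\eta,\kappa)$ is the class of a module for every $\kappa$. Its fibre is equivalent to $p$ by uniqueness. This proves (1) in this case.

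Let $d<\infty$. By the normal form for rational alternating forms on a lattice, $B$ is a tensor product of rational rotation algebras and copies of $C(\T)$. The product of the denominators is $d$. A rotation algebra with denominator $q$ is the endomorphism algebra of a vector bundle of rank $q$ on $\T^2$ \cite[\S3]{R83}. So $B$ is the endomorphism algebra of a bundle of rank $d$ on $\T^m$. Under the resulting Morita equivalence with $C(\T^m)$, a class $\eta$ has virtual rank $r=d\,\tau(\eta)\in\Z$.

The space $U/U(r)$ is $2r$-connected. Hence, on a finite CW complex $X$, every class of virtual rank $r\ge1$ comes from a bundle if $\dim X\le2r+1$. This bundle is unique if $\dim X\le2r$. When $2r\ge m$, apply this to $\T^m$ and to $\T^m\times\T$. Then (1) follows as before.

For (2), let $p$ correspond to a bundle $F$ of rank $r$, so that $2r+1\le m$. Compose a coordinate projection $\T^m\to\T^{2r+1}$ with a map $\T^{2r+1}\to S^{2r+1}$ of degree one. Let $\kappa\in K^1(\T^m)$ be the pullback of a generator of $K^1(S^{2r+1})$. Then $(0,\kappa)$ is pulled back from a generator of $\tilde K^0(S^{2r+2})$. Its total Chern class is $1+r!\,\omega$, where $\omega$ is a nonzero element of the torsion-free group $H^{2r+2}(\T^m\times\T;\Z)$. So
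\[
c_{r+1}\big(([F],j\kappa)\big)=j\,r!\,\omega\ne0\qquad(j\in\Z\setminus\{0\}).
\]
No bundle of rank $r$ has such a class. Hence $j\kappa\notin H(p)$ for all $j\ne0$.
\end{proof}

\section{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem~\ref{B}]
The modules of positive rank are exactly those with support $\cF$. We have $I_\cF=A$ and $\min\cF=\{\emptyset\}$. By Theorem~\ref{general}, \eqref{pi0} and \eqref{pi1}, the isomorphism classes of modules of class $\xi$ are in bijection with
\begin{equation}\label{count}
\bigsqcup_{\bar p\in V(Q),\ [\bar p]=k[1]}K_1(Q)/H(\bar p).
\end{equation}
If $2kd\ge n$, this set has one element, by Lemma~\ref{tori}(1). If $2kd<n$, the term with $\bar p=1_k$ is infinite, by Lemma~\ref{tori}(2).

Let $d=1$, so that $Q\cong C(\T^n)$. Consider the homotopy fibration
\[
\Map(\T^n,U/U(k))\longrightarrow\Map(\T^n,BU(k))\longrightarrow\Map(\T^n,BU).
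\]
The components of the middle space that meet the fibre correspond to the stably trivial bundles $F$ of rank $k$. At such an $F$, the map on fundamental groups is $\pi_0\operatorname{Aut}F\to K^1(\T^n)$, and its image is $H(F)$. So the homotopy exact sequence identifies $[\T^n,U/U(k)]$ with \eqref{count}.

For $k=1$, a stably trivial line bundle is trivial. Also $H(1)=[\T^n,\T]\cong\Z^n$, and the determinant splits this subgroup off $K^1(\T^n)\cong\Z^{2^{n-1}}$. The quotient is $\Z^{2^{n-1}-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The ideals $I_\cU$ are distinct, since $S\in\cU$ if and only if $I_\cU\not\subseteq Z_S$. Only the zero projection has empty support, because $\bigcap_jZ_{[n]\setminus\{j\}}=\bigcap_jI_{\{j\}}=0$. So the first claim follows from Theorem~\ref{general}.

Under the hypothesis, each $Q_S$ has dimension at most two or has infinite degree. By Lemma~\ref{tori}(1), the nonzero elements of $V(Q_S)$ correspond bijectively to the $K_0$-classes of positive trace, and $H(\bar p_S)=K_1(Q_S)$ for each of them. So in Theorem~\ref{general} the $\bar p_S$ exist exactly when all $\tau_S(\xi)>0$, they are determined by $\xi$, and the cokernel vanishes.
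\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Here $K_0(A)=\Z\oplus(\Z/N)z$, where $z=x-1$. We have $[L_r]=1+rz$, and $[P_j]=-w_jz$ by \eqref{euler}. Theorem~\ref{B}(1) applies in every positive rank. It gives the first family and both isomorphisms. Projections of rank zero are over $\ker\pi=I_{\{1\}}\oplus I_{\{2\}}$. Each $I_{\{j\}}$ has the full corner $P_jAP_j\cong C(\T)$, over which all modules are free. This gives the second family.

(b) By Theorem~\ref{A}, $L_1^{\oplus m}$ is stably free if and only if $\mu\mid m$. The case $N=1$ is trivial, so let $\ell$ be a prime dividing $N$. With $h=1+\lfloor(n-2)/(\ell-1)\rfloor$, we have $\mu\ge\ell^h\ge1+h(\ell-1)\ge n$. So Theorem~\ref{B}(1) applies to every positive multiple $m$ of $\mu$, and gives $L_1^{\oplus m}\cong A^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\phi:V(A)\to V(A')$ be an isomorphism. By Theorem~\ref{general}, $\supp p\subseteq\supp q$ if and only if $p$ is a summand of a multiple of $q$. So $\phi$ induces an isomorphism of the lattices of up-sets. The join-irreducible up-sets are the ${\uparrow}S$. Hence $\phi$ induces an isomorphism between the posets of proper subsets of $[n]$ and of $[n']$. It follows that $n=n'$ and that cardinalities of subsets are preserved. On singletons we obtain a permutation $\sigma$.

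For $i=1,2$, let $F_i\subseteq K_0(A)$ be the subgroup generated by the modules with support ${\uparrow}S$, where $S\in\cF$ and $|S|=i$. The isomorphism that $\phi$ induces on $K_0$ respects these subgroups.

Apply Theorem~\ref{A} to the full corner $A_S$ of $I_S$; the case $A_S=C(\T)$ is immediate. It shows that $K_0(I_S)$ is the direct sum of $\Z$ and a finite group. It also shows that $K_0(I_S)$ is generated by the projections $P_Stt^*$, where $t$ runs over the powers of one $s_k$ with $k\notin S$. These projections have support ${\uparrow}S$ and satisfy $\tau_S=1$. By \eqref{euler}, their classes in $K_0(A)$ are the elements $x^r\prod_{j\in S}(1-x^{w_j})$. Hence $F_i=\mathfrak a^i/\mathfrak a^n$, and
\[
F_1/F_2=\mathfrak a/\mathfrak a^2\cong\Z/N,\qquad 1-x\mapsto1 .
\]
Let $V_j$ be the semigroup of modules with support ${\uparrow}\{j\}$. By the above, the image of $p\in V_j$ in $\Z/N$ is $\tau_{\{j\}}(p)\,w_j$.

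Any additive map $\lambda:V_j\to\Z$ extends to $V(I_{\{j\}})$ by $e\mapsto\lambda(e\oplus P_j)-\lambda(P_j)$, and so to $K_0(I_{\{j\}})$. It is therefore a multiple of $\tau_{\{j\}}$. Thus $\tau_{\{j\}}$ is the only additive surjection from $V_j$ onto the positive integers, and $\phi$ carries it to $\tau_{\{\sigma(j)\}}$. Consequently the induced isomorphism $\Z/N\to\Z/N'$ sends $w_j$ to $w'_{\sigma(j)}$. This proves the first statement.

For the converse, let $\theta=\theta'=0$. Permuting the generators is then an automorphism of $\Sigma$. Multiplying $w$ by a unit only changes the generator of $G$, and so does not change the fixed point algebra.
\end{proof}

\end{document}
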